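\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\mathbb{P}\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The structure of the length-minimizing projection]{The structure of the projection from filling currents to Teichm\"uller space}
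\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hensel and Sapir proved that length minimization defines an equivariant, continuous and proper projection from the projective filling currents on a closed surface to Teichm\"uller space. We show that this projection is equivariantly a product, with fiber the Hilbert cube. For the extended Thurston metric, its optimal modulus of continuity over the thick part is $t\sqrt{\log(1/t)}$, and it is not uniformly continuous globally. We also determine all of its limit points in the Thurston boundary, and answer a question of Hensel and Sapir about extending it to compactifications.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a closed oriented surface of genus at least two, with Teichm\"uller space $\T(S)$. A system of curves or laminations that fills $S$ is shortest in exactly one hyperbolic metric. Kerckhoff used this principle to solve the Nielsen realization problem \cite{Ker83} and to define lines of minima \cite{Ker92}. Building on his work and on Wolpert's convexity theorem, Hensel and Sapir \cite{HS} showed that every filling geodesic current $\mu$ has a unique length minimizer $\pi(\mu)$. Their main theorem says that the resulting map
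\[
 \pi:\PC_{fill}(S)\to\T(S)
\]
on projective filling currents is mapping class group equivariant, continuous and proper.

In this paper we make that description exact. We determine $\pi$ up to equivariant homeomorphism, we find its optimal modulus of continuity, and we find all of its limit points at infinity.

\medskip
Let $\Mod^\pm(S)$ be the extended mapping class group. It acts on the Hilbert cube $Q=[-1,1]^{\Mod^\pm(S)}$ by shifting coordinates, and diagonally on $\T(S)\times Q$. The main theorem identifies $\pi$ with the first projection of this product.

\begin{theorem}\label{thm:Product}
There is a $\Mod^\pm(S)$-equivariant homeomorphism
\[
 \PC_{fill}(S)\to\T(S)\times Q
\]
whose first coordinate is $\pi$, and which sends the Liouville current of each $X\in\T(S)$ to $(X,0)$. Moreover, for every torsion-free subgroup $\Gamma<\Mod^\pm(S)$, the induced map $\PC_{fill}(S)/\Gamma\to\T(S)/\Gamma$ is a trivial Hilbert cube bundle.
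\end{theorem}

The fibers of $\pi$ are infinite-dimensional compact convex sets, so the topology of a single fiber is given by Keller's theorem \cite{Kel31}. Ageev \cite{Age94} proved an equivariant version of that theorem for a single convex set, and fibrations with Hilbert cube fibers are studied without a group action in \cite{CF77}. We need a version with parameters, a group action and a section. We prove one directly, using Brown's method of approximating inverse limits \cite{Bro60}.

\smallskip
To quantify continuity we use Sapir's extension of the symmetrized Thurston metric to $\PC_{fill}(S)$ \cite{SapMetric},
\[
 d_{Th}(\mu,\nu)=\sup_\rho\log\frac{i(\mu,\rho)}{i(\nu,\rho)}+\sup_\rho\log\frac{i(\nu,\rho)}{i(\mu,\rho)},
\]
where $\rho$ ranges over all nonzero currents. Sapir compared $\mu$ with $\pi(\mu)$ up to multiplicative constants on thick subsurfaces \cite{SapLength}, and showed that the fibers of $\pi$ have unbounded diameter \cite{SapMetric}. Those are coarse results, and they do not give a modulus of continuity. Put
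\[
 \omega(t)=t\sqrt{\log(1/t)}.
\]

\begin{theorem}\label{thm:Modulus}
The optimal local modulus of continuity of $\pi$ is $\omega$. More precisely:
\begin{enumerate}
 \item For every $\epsilon>0$ there are $C,t_0>0$ so that if $\pi(\mu)$ is $\epsilon$-thick and $d_{Th}(\mu,\nu)\le t\le t_0$, then $d_{Th}(\pi(\mu),\pi(\nu))\le C\omega(t)$.
 \item For every non-empty open set $U\subset\PC_{fill}(S)$ there is $c>0$ so that, for all small $t>0$, there are $[\mu],[\nu]\in U$ with $d_{Th}(\mu,\nu)\le t$ and $d_{Th}(\pi(\mu),\pi(\nu))\ge c\,\omega(t)$.
 \item For every $t>0$, the distance $d_{Th}(\pi(\mu),\pi(\nu))$ is unbounded over all pairs with $d_{Th}(\mu,\nu)\le t$.
\end{enumerate}
\end{theorem}

Thus $\pi$ is locally H\"older of every exponent less than one, it is Lipschitz on no non-empty open set, and thickness cannot be omitted from (1).

\smallskip
Properness says that $\pi(\mu_n)$ leaves every compact set when $\mu_n$ tends to a non-filling current. D\'iaz and Series \cite{DS03} showed that the limit in the Thurston compactification $\overline{\T(S)}$ can depend on the sequence. Hensel and Sapir showed that it does not at a maximal, uniquely ergodic lamination \cite[Proposition 1.2]{HS}. We find the possible limits at every non-filling current.

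\begin{theorem}\label{thm:Boundary}
Let $\mu\neq0$ be a non-filling current and let $\xi\in\overline{\T(S)}$. There are filling currents $\mu_n\to\mu$ with $\pi(\mu_n)\to\xi$ if and only if $\xi=[\lambda]$ for a measured lamination $\lambda$ with $i(\mu,\lambda)=0$.
\end{theorem}

The ``only if'' direction is contained in the proofs in \cite{HS}, and the new part is the converse. As a consequence we answer \cite[Question 2]{HS}, which asks whether $\pi$ extends to the Teichm\"uller compactification, or to any other.

\begin{cor}\label{cor:OnePoint}
Let $\widehat\T$ be a Hausdorff compactification of $\T(S)$. Then $\pi$ extends to a continuous map $\PC(S)\to\widehat\T$ if and only if $\widehat\T$ is the one-point compactification.
\end{cor}

\subsection{Background}
Let $\G$ be the space of unoriented geodesics in the universal cover $\h$ of a hyperbolic metric on $S$. We write $\C(S)$ for the cone of \textbf{geodesic currents}, the $\pi_1(S)$-invariant Radon measures on $\G$, with the weak-$*$ topology. The following facts are due to Bonahon \cite{Bon86,Bon88}. The projectivization $\PC(S)$ is compact and metrizable. Weighted closed geodesics are dense in $\C(S)$. They remain dense if we discard finitely many primitive geodesics, since $\PC(S)$ has no isolated points. Intersection number extends to a continuous bilinear form $i$. We identify $X\in\T(S)$ with its Liouville current, which has full support. Then $i(X,X)$ is independent of $X$, and the closure of $\T(S)$ in $\PC(S)$ is $\overline{\T(S)}=\T(S)\cup\PML(S)$.

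The \textbf{length function} of a current $\mu$ is $\ell_\mu(X)=i(\mu,X)$. By compactness, $i(\mu,\rho)\le C\ell_\mu(X)\ell_\rho(X)$ with $C$ depending only on $X$. We call $\mu$ \textbf{filling} if $i(\mu,\rho)>0$ for every nonzero current $\rho$. In that case $i(\mu,\rho)\ge c\,\ell_\rho(X)$ for some $c=c(\mu,X)>0$, and $\ell_\mu$ is proper. It suffices to test the filling condition on measured laminations \cite{BIPP}. From \cite{HS} we use the main theorem, the identity $\pi(X)=X$, and the fact that the length of a nonzero non-filling current has no minimum \cite[Theorem 1.1, Remark 2.3, Lemma 4.1]{HS}.

Gradients and Hessians on $\T(S)$ refer to the Weil--Petersson metric, in which any two points are joined by a geodesic \cite{Wol87}. On $\T(S)$, the metric $d_{Th}$ is the symmetrization of Thurston's Finsler metric \cite{SapMetric,Thu86}, so it is bi-Lipschitz to the Weil--Petersson metric on compact sets. Wolf \cite[Corollary 5.2]{Wolf12} proved that for any closed geodesic $\gamma$, simple or not, and any tangent vector $v$, represented by a harmonic Beltrami differential,
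\begin{equation}\label{eq:Wolf}
 \Hess\ell_\gamma(v,v)\ge\frac13\int_\gamma|v|^2\,ds .
\end{equation}

We need two more results. The first is the positive Liv\v{s}ic theorem, in the quantitative form recorded in \cite[Section 4]{GL19}.

\begin{theorem}[Lopes--Thieullen \cite{LT05}]\label{thm:Livsic}
Given $X\in\T(S)$ and $\alpha\in(0,1]$, there are $\beta,C>0$ with the following property. If $f\in C^\alpha(T^1X)$ has non-negative integral over every closed orbit of the geodesic flow, then there is $F\ge0$ with the same integrals over closed orbits and with $\|F\|_{C^\beta}\le C\|f\|_{C^\alpha}$.
\end{theorem}

The second is \cite[Theorem C]{LM10}, applied to a subsurface viewed as a punctured surface.

\begin{theorem}[Lenzhen--Masur]\label{thm:LM}
Let $\Lambda$ be a minimal lamination that is not a closed curve, let $W$ be the subsurface it fills, and let $e_1,\dots,e_p$ be its ergodic transverse measures, up to scale. There are weighted simple closed curves $e_1^n,\dots,e_p^n$ in $W$, pairwise disjoint for each $n$, so that $e_j^n\to e_j$ for every $j$.
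\end{theorem}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Length functions of currents}
We begin by describing the fibers of $\pi$ by linear equations.

\begin{lem}\label{lem:Smooth}
Each $\ell_\mu$ is smooth, and $\mu\mapsto\ell_\mu$ is continuous for the topology of $C^\infty$ convergence on compact sets. On each compact subset of $\T(S)$ we have
\[
 |\nabla\ell_\mu|\le C\ell_\mu,\qquad c\,\ell_\mu\|v\|^2\le\Hess\ell_\mu(v,v)\le C\ell_\mu\|v\|^2,
\]
with constants independent of $\mu$.
\end{lem}
\begin{proof}
The length of a weighted closed curve extends, as complex length, to a holomorphic function with positive real part on quasi-Fuchsian space. Such functions form a normal family once their values at one point are bounded. Since weighted closed curves are dense and $i$ is continuous, this gives smoothness, continuity and the upper bounds.

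A nonzero harmonic Beltrami differential $v$ has isolated zeros. By compactness, the integral of $|v|^2$ over any geodesic segment of length one is at least $c\|v\|^2$. So \eqref{eq:Wolf} gives the lower bound for closed curves, and it passes to limits.
\end{proof}

\begin{lem}\label{lem:Critical}
Let $\mu$ be a nonzero current.
\begin{enumerate}
 \item We have $\nabla\ell_\mu(X)=0$ if and only if $\mu$ is filling and $\pi(\mu)=X$.
 \item For each compact $K\subset\T(S)$ there are $c,C>0$, independent of $\mu$, so that if $X\in K$ and $r=|\nabla\ell_\mu(X)|/\ell_\mu(X)\le c$, then $\mu$ is filling and
 \[
  r/C\le d_{Th}(X,\pi(\mu))\le Cr .
 \]
\end{enumerate}
\end{lem}
\begin{proof}
By convexity along geodesics, a critical point of $\ell_\mu$ is a global minimum. Only filling currents have one, which proves (1).

For (2), normalize $\ell_\mu(X)=1$. Choose $R>0$ so that the Weil--Petersson $R$-neighborhood of $K$ has compact closure. There we have $c_1\le\Hess\ell_\mu\le C_1$. Along a unit speed geodesic from $X$, the derivative of $\ell_\mu$ at time $s\le R$ is at least $c_1s-r$. If $r<c_1R$, it follows that $\ell_\mu$ has a local minimum within distance $r/c_1$ of $X$. This point is $\pi(\mu)$. The upper Hessian bound shows that its distance from $X$ is at least $r/C_1$.
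\end{proof}

Let $d=\dim\T(S)$. The next lemma provides many local sections of $\pi$.

\begin{lem}\label{lem:Sections}
Let $X\in\T(S)$. The map $\mu\mapsto\nabla\ell_\mu(X)$ sends $\C(S)$ onto $T_X\T(S)$. There are weighted closed curves $\beta_0,\dots,\beta_d$ so that, for every current $\mu$ and all large $A$, the map $\pi$ has a section near $X$ of the form
\begin{equation}\label{eq:Section}
 s(Y)=\mu+A\beta_0+\sum_{j=1}^d a_j(Y)\beta_j
\end{equation}
with $a_j$ smooth and positive. Moreover, $\pi$ is open.
\end{lem}
\begin{proof}
The image of $\mu\mapsto\nabla\ell_\mu(X)$ is a convex cone. If it is not everything, there is $v\ne0$ with $\langle\nabla\ell_\mu(X),v\rangle\ge0$ for all $\mu$. Let $Y\neq X$ lie on the geodesic leaving $X$ in direction $v$. The function $\ell_Y$ is convex along this geodesic and is smaller at $Y$ than at $X$. So $\langle\nabla\ell_Y(X),v\rangle<0$, a contradiction.

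We can therefore choose currents $\beta_0,\dots,\beta_d$ whose gradients at $X$ sum to zero, with the last $d$ gradients forming a basis. After a small perturbation and rescaling, they are weighted closed curves. For $Y$ near $X$, the linear equation $\nabla\ell_{s(Y)}(Y)=0$ determines the $a_j(Y)$ as smooth functions, and $a_j(X)-A$ does not depend on $A$. For large $A$ the $a_j$ are positive near $X$, and $s$ is a section by Lemma \ref{lem:Critical}.

If $\pi(\mu)=X$, then $a_j(X)=A$. So every $A>0$ gives a section, and $s(X)\to\mu$ as $A\to0$. Hence the image of any neighborhood of $[\mu]$ is a neighborhood of $X$.
\end{proof}

A \textbf{H\"older functional} on $\C(S)$ is a map $\mu\mapsto\int\psi\,d\mu$, where $\psi$ is a compactly supported H\"older function on $\G$. Boundary maps between hyperbolic metrics are bi-H\"older, so this notion is independent of the metric and is $\Mod^\pm(S)$-invariant. From now on, $\chi\ge0$ denotes a smooth compactly supported function on $\h$ whose $\pi_1(S)$-translates sum to $1$.

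\begin{lem}\label{lem:Positive}
Fix $X\in\T(S)$.
\begin{enumerate}
 \item The maps $\mu\mapsto\ell_\mu(X)$ and $\mu\mapsto\langle\nabla\ell_\mu(X),v\rangle$ are H\"older functionals.
 \item Given a compact set $K\subset\G$ and $\alpha\in(0,1]$, there are a compact set $K'\subset\G$ and $\beta,C>0$ as follows. If $\psi\in C^\alpha(\G)$ is supported in $K$ and has non-negative integral against every current, then it defines the same functional as some $\psi'\ge0$ supported in $K'$ with $\|\psi'\|_{C^\beta}\le C\|\psi\|_{C^\alpha}$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a H\"older function $F$ on $T^1X$, let $\psi_F(g)$ be the average of $\int_g\chi F\,ds$ over the two orientations of $g\in\G$. It is supported in a fixed compact set, and its H\"older norm is at most a constant times that of $F$. Its integral against a closed geodesic is the average of the integrals of $F$ over the two corresponding orbits. Taking $F=1$, or the integrand in the first variation formula for length, proves (1) by density of weighted closed curves.

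For (2), fix an even smooth bump function $\theta$ on $\R$ with integral $1$. For $u\in T^1\h$, let $g(u)$ be its geodesic, and let $s(u)$ be its signed distance from the point of $g(u)$ closest to a fixed basepoint. Summing the translates of $\psi(g(u))\theta(s(u))$ gives a function $f$ on $T^1X$ with $\|f\|_{C^\alpha}\le C\|\psi\|_{C^\alpha}$. Its integral over a closed orbit $\gamma$ is $\int\psi\,d\gamma\geq 0$. Apply Theorem \ref{thm:Livsic} and take $\psi'=\psi_F$.
\end{proof}

\section{Families of convex sets}
This section contains the parametrized version of Keller's theorem. Fix a subgroup $\Gamma<\Mod^\pm(S)$ and a torsion-free normal subgroup $\Gamma'<\Gamma$ of finite index. Put $G=\Gamma/\Gamma'$. The action of $\Gamma$ on $\T(S)$ is properly discontinuous, with finite stabilizers $\Gamma_X$, and $\Gamma'$ acts freely. We let $\Gamma$ act on $\R^G$ and on the cube $D=[-1,1]^G$ by permuting coordinates.

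\begin{defi}\label{def:Family}
A \textbf{convex family} consists of a metrizable $\Gamma$-space $E$, an equivariant, continuous, open and proper map $p:E\to\T(S)$, an equivariant continuous section $s_0$, and a $\Gamma$-invariant vector space $\LL$ of continuous functions on $E$ containing the constants. Writing $E_X=p^{-1}(X)$, we require the following.
\begin{enumerate}
 \item[(a)] The image of $E_X$ under any finite tuple of elements of $\LL$ is convex. Some countable subset of $\LL$ separates the points of every fiber.
 \item[(b)] If $\phi\in\LL$ attains its minimum over $E_X$ at $s_0(X)$, then $\phi$ is constant on $E_X$.
 \item[(c)] For every $X$ and $N$ there are sections $s_1,\dots,s_N$ near $X$ so that $\phi\circ s_k$ is smooth for all $\phi\in\LL$, and so that the values $\phi(hs_k(X))$, for $h\in\Gamma_X$ and $1\le k\le N$, can be prescribed arbitrarily by a choice of $\phi\in\LL$.
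\end{enumerate}
\end{defi}

\begin{prop}\label{prop:Keller}
Every convex family admits a $\Gamma$-equivariant homeomorphism $E\to\T(S)\times D^\N$ over $\T(S)$ that takes $s_0$ to the zero section.
\end{prop}

We first construct coordinates on the fibers. Let $\A$ be the space of $\Gamma'$-invariant functions on $E$ that are, locally over $\T(S)$, finite sums of functions $(u\circ p)\phi$ with $u$ smooth and $\phi\in\LL$. The group $G$ acts on $\A$. If $u$ has compact support, then the sum of the $\Gamma'$-translates of $(u\circ p)\phi$ lies in $\A$. We call this sum the \emph{periodization}.

\begin{lem}\label{lem:Coordinates}
There are $f_1,f_2,\ldots\in\A$ that separate the points of every fiber, and such that the functions $1$ and $gf_j$, for $g\in G$ and $j\ge1$, are linearly independent on every fiber.
\end{lem}
\begin{proof}
Call $f_1,\dots,f_n$ \emph{independent at $X$} if $1$ and the $gf_j$ are linearly independent on $E_X$. This condition depends only on the $\Gamma$-orbit of $X$. Suppose $f_1,\dots,f_n$ are independent everywhere, where $n\geq 0$. We claim that any $f\in\A$ can be approximated, uniformly on any given compact set, by $f_{n+1}\in\A$ so that $f_1,\dots,f_{n+1}$ are independent everywhere.

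The claim implies the lemma. Indeed, by (a), countably many periodizations of functions with small support separate the points of every fiber. List them with each one repeated infinitely often. Then approximate the $n$th to within $1/n$ on the $n$th set of a compact exhaustion of $E$.

We first prove a local version of the claim. Fix $X$ and a neighborhood $V$ of $X$. Take sections $s_k$ as in (c), with $N>d+(n+1)|G|+1$. Let $\gamma_1,\dots,\gamma_r$ represent the left cosets of $\Gamma'\Gamma_X$ in $\Gamma$. The elements $\gamma_jh$, with $h\in\Gamma_X$, represent each element of $G$ once, and the points $\gamma_jX$ lie in distinct $\Gamma'$-orbits. By (c), we can use periodizations of functions supported near the fibers over these points to prescribe the values of some $w\in\A$ at all the points $\gamma_jhs_k(X)$. So there is a finite-dimensional subspace $P\subset\A$, consisting of functions supported over $\Gamma V$, for which
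\[
 P\to(\R^N)^G,\qquad w\mapsto\big((gw)(s_k(Y))\big)_{k,g}
\]
is onto when $Y=X$. It is then onto for all $Y$ in a relatively compact open neighborhood $U$ of $X$.

Let $f'\in\A$ be arbitrary. Evaluating the function
\[
 \sum_{g}c_g\,g(f'+w)+\sum_{g}\sum_{j\le n}c'_{g,j}\,gf_j+c'_0
\]
at $s_1(Y),\dots,s_N(Y)$ defines a smooth map
\[
 P\times U\times(\R^G\setminus\{0\})\times\R^{n|G|+1}\to\R^N
\]
of the variables $(w,Y,c,c')$. It is a submersion, already in the variable $w$. By parametric transversality and the choice of $N$, for almost every $w$ its restriction to the remaining variables misses $0$. For such $w$, any linear relation on a fiber over $U$ has $c=0$, and hence $c'=0$. Thus $f_1,\dots,f_n,f'+w$ are independent on $U$ for almost every $w\in P$.

Using a compact exhaustion of $\T(S)/\Gamma$, choose countably many such triples $(U_m,V_m,P_m)$ so that the images of the $U_m$ cover $\T(S)/\Gamma$ and the images of the $V_m$ form a locally finite family. Choose $w_m$ independently and uniformly at random from small balls about $0$ in $P_m$, and put $f_{n+1}=f+\sum_m w_m$. The sum is locally finite, so $f_{n+1}\in\A$. It is as close to $f$ as required if the balls are small enough. By the local version and Fubini's theorem, independence holds almost surely on each $U_m$. So it holds almost surely on all of them.
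\end{proof}

Fix such functions, and define equivariant maps
\[
 F_n:E\to(\R^G)^n,\qquad F_n(e)=\big(gf_j(e)-gf_j(s_0(p(e)))\big)_{g\in G,\,j\le n}.
\]
The set $K_n(X)=F_n(E_X)$ is compact and convex, and by independence it has non-empty interior. By (b) it has no supporting hyperplane at $0$, so $0$ is an interior point. It varies continuously with $X$ in the Hausdorff metric, because $p$ is open and proper. Let $K_n=\{(X,y)\mid y\in K_n(X)\}$. The next lemma says that the projection $K_{n+1}\to K_n$ is nearly that of a product.

\begin{lem}\label{lem:Step}
Let $\delta:\T(S)\to(0,1)$ be continuous and $\Gamma$-invariant. There is an equivariant homeomorphism $K_{n+1}\to K_n\times D$ that preserves zero sections and has the form
\[
 (X,y,z)\mapsto(X,\kappa y,z'),\qquad 1\le\kappa=\kappa(X,y,z)\le(1-\delta(X))^{-1}.
\]
\end{lem}
\begin{proof}
Between two convex bodies with $0$ in their interiors there is a radial homeomorphism, linear on each ray from $0$. It depends continuously on the bodies and commutes with linear isomorphisms. Put
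\[
 K'(X)=\{(y,z)\in K_{n+1}(X)\mid y\in(1-\delta(X))K_n(X)\}.
\]
This body contains $(1-\delta(X))K_{n+1}(X)$. So the radial homeomorphism from $K_{n+1}(X)$ to $K'(X)$ multiplies each point by a factor in $[1-\delta(X),1]$. We apply this map first.

Each $y\in(1-\delta(X))K_n(X)$ is interior to $K_n(X)$. Therefore the slice $\{z\mid(y,z)\in K_{n+1}(X)\}$ is a convex body in $\R^G$ that depends continuously on $(X,y)$. Let $b(X,y)$ be its centroid, and put
\[
 \tau(X,y)=\min\big\{1,\ \inf\{t>0\mid(y,0)\in tK_{n+1}(X)\}\big\}.
\]
If $\tau<1$, then $0$ is interior to the slice. So $\tau b$ is always interior to the slice, and it vanishes when $y=0$. Translate each slice by $-\tau b$ and map it radially onto $D$. Finally, divide $y$ by $1-\delta(X)$. All of these maps are equivariant homeomorphisms that preserve zero sections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Keller}]
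We use supremum norms. We will build equivariant maps $\Theta_n:K_n\to D^n$ that vanish on the zero section and give homeomorphisms $K_n\to\T(S)\times D^n$. Let $\Theta_1$ be radial.

Given $\Theta_n$, choose a continuous invariant function $\epsilon_n>0$ on $\T(S)$, with $\epsilon_n\le\epsilon_{n-1}/2$ if $n>1$, so that
\begin{equation}\label{eq:Separate}
 |y-y'|\ge1/n\quad\Longrightarrow\quad|\Theta_n(X,y)-\Theta_n(X,y')|\ge5\epsilon_n(X).
\end{equation}
Define $\Theta_{n+1}(X,y,z)=(\Theta_n(X,\kappa y),z')$ using Lemma \ref{lem:Step}, with $\delta$ so small that
\[
 |\Theta_n(X,\kappa y)-\Theta_n(X,y)|\le\epsilon_n(X).
\]
Over a compact subset of $\T(S)/\Gamma$, all small enough constants work for $\epsilon_n$ and then for $\delta$. So both functions exist, by a partition of unity.

Let $\theta_n(e)=\Theta_n(p(e),F_n(e))\in D^n$. For each $j$, the $j$th component of $\theta_n$ converges locally uniformly as $n\to\infty$. This defines a continuous equivariant map $\theta:E\to D^\N$ that vanishes on $s_0$. On $E_X$, its first $n$ components are within $2\epsilon_n(X)$ of $\theta_n$.

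Since $\theta_n(E_X)=D^n$, the compact set $\theta(E_X)$ is dense in $D^\N$, and so equals $D^\N$. If $e\ne e'$ lie in $E_X$, then $|F_n(e)-F_n(e')|\ge1/n$ for large $n$. By \eqref{eq:Separate}, the first $n$ components of $\theta(e)$ and $\theta(e')$ differ by at least $\epsilon_n(X)$. Thus $(p,\theta)$ is a continuous bijection. It is proper because $p$ is, so it is a homeomorphism.
\end{proof}

\section{Triviality of the projection}
It remains to check that the previous section applies to currents.

\begin{lem}\label{lem:IsFamily}
Let $\LL$ be spanned by the constants and the functions $[\mu]\mapsto\phi(\mu)/\ell_\mu(\pi(\mu))$, where $\phi$ is a H\"older functional. With $s_0(X)=[X]$, the map $\pi:\PC_{fill}(S)\to\T(S)$ is a convex family for every $\Gamma<\Mod^\pm(S)$.
\end{lem}
\begin{proof}
The map $\pi$ is continuous and proper by \cite{HS}, and open by Lemma \ref{lem:Sections}. It is equivariant because $\Mod^\pm(S)$ preserves $i$. By Lemma \ref{lem:Critical}, we can identify the fiber over $X$ with the convex set
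\[
 \{\mu\in\C(S)\mid\ell_\mu(X)=1,\ \nabla\ell_\mu(X)=0\}.
\]
On this set, the elements of $\LL$ are exactly the restrictions of H\"older functionals. Countably many H\"older functionals separate currents, so (a) holds.

For (b), we may subtract a multiple of $\ell_\mu(X)$. So let $\phi$ be a H\"older functional with $\phi(X)=0$ that is non-negative whenever $\nabla\ell_\mu(X)=0$. The convex cone
\[
 \{(\phi(\mu),\nabla\ell_\mu(X))\mid\mu\in\C(S)\}\subset\R\times T_X\T(S)
\]
omits $(-1,0)$, so it lies in a closed half-space. That is, for some $(a,v)\ne0$ the functional
\[
 \phi'(\mu)=a\phi(\mu)+\langle\nabla\ell_\mu(X),v\rangle
\]
is non-negative on $\C(S)$. The surjectivity in Lemma \ref{lem:Sections} forces $a\ne0$. By Lemma \ref{lem:Positive}, $\phi'$ is given by a continuous function $\psi'\ge0$. Since $\phi'(X)=0$ and the Liouville current has full support, $\psi'=0$. Thus $\phi$ vanishes on the fiber.

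For (c), take a negatively curved metric on $S$ with no non-trivial isometries \cite{Ebi70}. It defines a current whose intersection numbers are its marked length spectrum, and this spectrum determines the metric up to isotopy \cite{Ota90}. So no non-trivial element of $\Mod^\pm(S)$ fixes this current. The set of currents with trivial stabilizer in the finite group $\Gamma_X$ is therefore open and non-empty, and it contains infinitely many primitive closed geodesics. Choose $\gamma_1,\dots,\gamma_N$ among them, in distinct $\Gamma_X$-orbits that avoid the geodesics underlying the curves $\beta_j$ of Lemma \ref{lem:Sections}.

Let $s_k$ be the section \eqref{eq:Section} with $\mu=\gamma_k$. Every element of $\LL$ is smooth along $s_k$. Among the currents $hs_k(X)$, exactly one has an atom at any given $h\gamma_k$. So these currents are linearly independent, and H\"older functionals take arbitrary values on them.
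\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Product}]
Let $\Gamma=\Mod^\pm(S)$, and let $\Gamma'$ be the kernel of its action on $H_1(S;\mathbb Z/3)$, which is torsion-free. Then $\T(S)\times Q$ is also a convex family, with $s_0=0$ and with $\LL$ spanned by the constants and the coordinates of $Q$. Conditions (a) and (b) are immediate. For (c), take the constant sections given by the indicator functions of $N$ elements of $\Gamma$ in distinct right cosets of $\Gamma_X$.

By Lemma \ref{lem:IsFamily} and Proposition \ref{prop:Keller}, both $\PC_{fill}(S)$ and $\T(S)\times Q$ are equivariantly homeomorphic to $\T(S)\times D^\N$, compatibly with the projections and sections. This proves the first statement. For the second, apply the proposition with $\Gamma'=\Gamma$, so that the action on $D^\N$ is trivial.
\end{proof}

\section{Modulus of continuity}\label{sec:Modulus}
By Lemma \ref{lem:Critical}, we need to estimate $\nabla\ell_\mu-\nabla\ell_\nu$ when $\mu$ and $\nu$ are close. We will approximate $\ell_\mu-\ell_\nu$ by a positive combination of Liouville measures of small boxes. Positivity gives a one-sided bound on the second derivative, and this is the source of the square root.

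Fix $X_0\in\T(S)$, and identify its universal cover with the unit disk. Constants may depend on $X_0$. Choose Beltrami differentials $\kappa_1,\dots,\kappa_d$ representing a real basis of $T_{X_0}\T(S)$, and extend their lifts to the sphere by reflection. Scale them so that $\|\sum z_j\kappa_j\|_\infty\le1/2$ for $z\in\mathbb C^d$ with $|z|<3$. Let $w_z$ be the quasiconformal map with coefficient $\sum z_j\kappa_j$ that fixes three given points of the unit circle. It depends holomorphically on $z$ \cite{AB60}. These maps are normalized and $3$-quasiconformal, so in the chordal metric
\begin{equation}\label{eq:Holder}
 c|a-b|^3\le|w_z(a)-w_z(b)|\le C|a-b|^{1/3}.
\end{equation}
For real $x$, the map $w_x$ preserves the disk and defines a point $X_x\in\T(S)$. After shrinking the $\kappa_j$, the map $x\mapsto X_x$ is a smooth chart on $|x|<3$.

Write $L_x$ for the Liouville current of $X_x$. If $p,q,r,s$ are in cyclic order on the circle, the \textbf{box} $B=[p,q]\times[r,s]\subset\G$ has measure \cite{Bon88}
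\begin{equation}\label{eq:Liouville}
 L_x(B)=\log(1+R_x(B)),\qquad R_z(B)=\frac{(w_zp-w_zq)(w_zr-w_zs)}{(w_zp-w_zs)(w_zq-w_zr)}.
\end{equation}
Let $\delta=2\pi/m$, with $m$ a large multiple of $4$, and put
\[
 T=\log(1/\delta).
\]
The $m$th roots of unity cut the circle into arcs of length $\delta$. A \textbf{$\delta$-box} is a product of two disjoint such arcs.

\begin{lem}\label{lem:Boxes}
Let $K\subset\G$ be compact. For small $\delta$ and every $\delta$-box $B$ meeting $K$, the function $u_B(x)=\log L_x(B)$ and its derivatives of order at most four are bounded by $CT$ on $|x|\le2$. Here $C$ is independent of $\delta$ and $B$.
\end{lem}
\begin{proof}
By \eqref{eq:Holder}, we have $c\delta^6\le|R_z(B)|\le C\delta^{2/3}$ for all complex $|z|<3$. So $\log(1+R_z(B))$ is holomorphic and nowhere zero. The logarithm of its modulus is a harmonic extension of $u_B$, bounded in absolute value by $CT$. Now apply the interior estimates for harmonic functions.
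\end{proof}

We will also use the following consequence of Taylor's formula:
\begin{equation}\label{eq:Interpolate}
 |f'(0)|\le\frac2h\sup_{[0,h]}|f|+h\sup_{[0,h]}|f''|.
\end{equation}

\begin{prop}\label{prop:Gradient}
Let $0<\epsilon\le1/2$. Let $\mu,\nu$ be currents of length at most $1$ at $X_0$, with
\[
 0\le i(\mu,\rho)-i(\nu,\rho)\le\epsilon\,\ell_\rho(X_0)
\]
for all currents $\rho$. Then $|\nabla\ell_\mu-\nabla\ell_\nu|\le C\omega(\epsilon)$ at every $X_x$ with $|x|\le1$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:Smooth} we may assume that $\epsilon$ is small. Put $\Delta(x)=\ell_\mu(X_x)-\ell_\nu(X_x)$. On $|x|\le2$ we have $0\le\Delta\le C\epsilon$, and the second derivatives of $\Delta$ are bounded.

We first replace the intersection form by a Lipschitz kernel. For $g,h\in\G$, let $k(g,h)=\chi(g\cap h)$ if $g$ and $h$ cross transversely, and let $k(g,h)=0$ otherwise. Then
\[
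 i(\mu,\rho)=\iint k(g,h)\,d\mu(h)\,d\rho(g).
\]
Give $\G$ the metric coming from angles on the circle, and let $K\subset\G$ be the compact set of geodesics meeting the support of $\chi$. The function $k$ is smooth off the diagonal, and its gradient in $g$ is at most $C/\dist(g,h)$. To see this, use the Klein model. If two chords cross at angle $\theta$ in a fixed compact subset of the disk, then $\dist(g,h)\le C\sin\theta$, while moving $g$ at unit speed moves the crossing point at speed at most $C/\sin\theta$.

Let $\eta=\epsilon^6$. Let $\tau(g,h)$ be $0$ when $\dist(g,h)\le\eta$, be $1$ when $\dist(g,h)\ge2\eta$, and be linear in the distance in between. Put
\[
 k^-=\tau k,\qquad k^+=\tau k+(1-\tau)1_K(h),
\]
so that $k^-\le k\le k^+$, and define
\[
 \psi(g)=\int k^+(g,h)\,d\mu(h)-\int k^-(g,h)\,d\nu(h).
\]
The masses $\mu(K)$ and $\nu(K)$ are bounded. So $\psi$ has Lipschitz norm at most $C/\eta$, and it is supported in a fixed compact set. For every current $\rho$,
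\[
 \int\psi\,d\rho\ge i(\mu,\rho)-i(\nu,\rho)\ge0 .
\]
By \eqref{eq:Holder} and \eqref{eq:Liouville}, the ball of radius $2\eta$ about any $h\in K$ has $L_x$-measure at most $C\eta^{2/3}$. Hence $\int\psi\,dL_x=\Delta(x)+O(\epsilon^4)$.

Lemma \ref{lem:Positive} replaces $\psi$ by a function $\psi'\ge0$, supported in a fixed compact set $K'$, with $\|\psi'\|_{C^\beta}\le C\epsilon^{-6}$. Choose $\delta$ within a factor of two of $\epsilon^{10/\beta}$, so that $T\le C\log(1/\epsilon)$. Let $c_B\ge0$ be the minimum of $\psi'$ on $B$, and put
\[
 H(x)=\sum_Bc_BL_x(B),
\]
where the sum is over the $\delta$-boxes meeting $K'$. The oscillation of $\psi'$ on each box is $O(\epsilon^4)$. Therefore, on $|x|\le2$,
\begin{equation}\label{eq:Approx}
 |H-\Delta|\le C\epsilon^4\qquad\text{and}\qquad0\le H\le C\epsilon .
\end{equation}

Now differentiate along any unit vector $v\in\R^d$. By Lemma \ref{lem:Boxes},
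\[
 H''=\sum_Bc_BL_x(B)\big((u_B')^2+u_B''\big)\ge-CTH\ge-CT\epsilon .
\]
So for $|x|\le3/2$ and $s=\pm T^{-1/2}$ we get
\[
 C\epsilon\ge H(x+sv)\ge H(x)+sH'(x)-C\epsilon .
\]
It follows that $|H'(x)|\le C\epsilon\sqrt T$. By \eqref{eq:Approx}, for $|x|\le1$ the difference quotient of $\Delta$ with step $\epsilon^2$ is then at most $C\epsilon\sqrt T+C\epsilon^2$ in absolute value. Since $\Delta''$ is bounded, this quotient differs from $\Delta'(x)$ by $O(\epsilon^2)$. Thus $|\Delta'(x)|\le C\omega(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Modulus}(1)]
The thick part of moduli space is compact. So by equivariance we may assume that $\pi(\mu)=X_x$, with $|x|\le1$, in one of finitely many charts as above. Scale the currents so that $\ell_\mu(X_0)=1$ and
\[
 e^{-t}i(\mu,\rho)\le i(\nu,\rho)\le i(\mu,\rho)
\]
for all $\rho$. Then $0\le i(\mu,\rho)-i(\nu,\rho)\le Ct\,\ell_\rho(X_0)$. Since $\nabla\ell_\mu$ vanishes at $\pi(\mu)$, Proposition \ref{prop:Gradient} gives $|\nabla\ell_\nu(\pi(\mu))|\le C\omega(t)$. Also $\ell_\nu(\pi(\mu))$ is bounded below. For small $t$, Lemma \ref{lem:Critical}(2) now gives the result.
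\end{proof}

\section{Sharpness of the modulus}
We keep the notation of Section \ref{sec:Modulus}, restricted to the first coordinate axis. So $X_t$, $L_t$ and $u_B(t)$ depend on one real variable, and primes denote derivatives in that variable. Let $B_0=I_0\times J_0$, where $I_0$ and $J_0$ are the first and third quarters of the circle. It is a union of $\delta$-boxes.

The next lemma measures how far the derivative of the Liouville current is from being a measure. Its proof uses Thurston's random geodesics \cite{Wol86}, and the relation between the Hessian of their length and a variance, as in \cite{McM08}.

\begin{lem}\label{lem:Variation}
For small $\delta$ we have $\sum_B|L_0'(B)|\ge c\sqrt T$, where the sum is over all $\delta$-boxes $B\subset B_0$.
\end{lem}
\begin{proof}
Choose $B$ at random with probability $L_0(B)/L_0(B_0)$. Write $\E$ for expectation and $u=u_B$. We must show that $\E|u'(0)|\ge c\sqrt T$. We start from the identity
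\begin{equation}\label{eq:Mass}
 \E\,e^{u(t)-u(0)}=L_t(B_0)/L_0(B_0),
\end{equation}
whose right side is smooth and independent of $\delta$. For $t=\pm T^{-1/2}$, Lemma \ref{lem:Boxes} gives $u(t)-u(0)\ge tu'(0)-C$. So $\E\cosh(u'(0)/\sqrt T)\le C$, and in particular
\begin{equation}\label{eq:Fourth}
 \E\,u'(0)^4\le CT^2 .
\end{equation}

Next, fix a small $t$, and let $f$ be the lift of a marked bi-Lipschitz map $X_0\to X_t$, with boundary values $w_t$. For $\xi$ on the circle, let $I$ be an arc of our partition containing $\xi$, and let $\xi_T$ be the point at distance $T$ on the ray from $0$ to $\xi$. By the Morse lemma,
\[
 -\log|w_t(I)|=\dist(f(0),f(\xi_T))+O(1).
\]
Close up the projection of $[0,\xi_T]$ by an arc of bounded length, so as to obtain a uniform quasi-geodesic $\gamma_T$. The right side is then $\ell_{\gamma_T}(X_t)+O(1)$. For almost every $\xi$ the ray equidistributes in $T^1X_0$, so that $\gamma_T/T\to X_0/i(X_0,X_0)$ as currents. For such $\xi$,
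\[
 -\frac{\log|w_t(I)|}{T}\longrightarrow j(t)=\frac{i(X_0,X_t)}{i(X_0,X_0)}\qquad\text{as }\delta\to0 .
\]
For $B=I\times J$, formula \eqref{eq:Liouville} gives $u_B(t)=\log|w_t(I)|+\log|w_t(J)|+O(1)$. By bounded convergence, $\E\,u(t)/T\to-2j(t)$.

Since $\pi(X_0)=X_0$, Lemma \ref{lem:Smooth} gives $j(t)\ge1+ct^2$. On the other hand, by Lemma \ref{lem:Boxes},
\[
 u(t)+u(-t)-2u(0)=t^2u''(0)+O(t^4T).
\]
Together these give $\limsup_{\delta\to0}\E\,u''(0)/T\le-4c+Ct^2$, which is negative for small $t$. Differentiating \eqref{eq:Mass} twice shows that $\E\,u'(0)^2+\E\,u''(0)$ is independent of $\delta$. Hence $\E\,u'(0)^2\ge cT$ for small $\delta$. The lemma now follows from \eqref{eq:Fourth} and H\"older's inequality
\[
 \E\,u'(0)^2\le\big(\E|u'(0)|\big)^{2/3}\big(\E\,u'(0)^4\big)^{1/3}.\qedhere
\]
\end{proof}

To turn boxes into currents, we use an exact form of the cross-ratio computation behind Otal's theorem that intersection numbers determine a current \cite{Ota90}. Write $\gamma^+$ and $\gamma^-$ for the attracting and repelling fixed points of $\gamma\in\pi_1(S)$. We also write $\gamma$ for the corresponding closed curve, counted with multiplicity.

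\begin{lem}\label{lem:Otal}
Let $a,b\in\pi_1(S)$ be such that $a^-,b^-,(ab)^+,(ba)^+$ are distinct and in cyclic order. Let $\rho$ be a primitive closed geodesic, different from those underlying $a$, $b$ and $ab$. Then
\[
 i(a,\rho)+i(b,\rho)-i(ab,\rho)=2\rho\big([a^-,b^-]\times[(ab)^+,(ba)^+]\big).
\]
\end{lem}
\begin{proof}
No lift of $\rho$ ends at a fixed point of $a$, $b$, $ab$ or $ba$. Choose $o\in\h$ on no lift of $\rho$. For a lift $h$, let $1_h$ be the indicator function of the side of $h$ that does not contain $o$. For distinct boundary points $x,y$ that are not endpoints of lifts, put
\[
 (x|y)=\sum_h1_h(x)1_h(y),\qquad c(\gamma,x)=\sum_h1_h(\gamma^{-1}o)\big(1-2\cdot1_h(x)\big).
\]
Both sums are finite. Checking one lift at a time, and using invariance of $\rho$, we find
\[
 c(\gamma\gamma',x)=c(\gamma,\gamma'x)+c(\gamma',x),\qquad 2(\gamma x|\gamma y)-2(x|y)=c(\gamma,x)+c(\gamma,y).
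\]
For $\gamma\in\{a,b,ab\}$, the quantity $n\,c(\gamma,\gamma^+)=c(\gamma^n,\gamma^+)$ differs by a bounded amount from the number of lifts separating $o$ from $\gamma^{-n}o$. So $c(\gamma,\gamma^+)=i(\gamma,\rho)$. The second identity then gives $c(\gamma,\gamma^-)=-i(\gamma,\rho)$.

Now let $x=(ab)^+$ and $y=(ba)^+$, so that $bx=y$ and $ay=x$. Then
\begin{align*}
 i(ab,\rho)&=c(a,y)+c(b,x),\\
 c(a,y)-i(a,\rho)&=2(x|a^-)-2(y|a^-),\\
 c(b,x)-i(b,\rho)&=2(y|b^-)-2(x|b^-).
\end{align*}
Combining these equations gives
\[
 i(a,\rho)+i(b,\rho)-i(ab,\rho)=2\sum_h\big(1_h(a^-)-1_h(b^-)\big)\big(1_h(y)-1_h(x)\big).
\]
The summand is $1$ if $h$ lies in the given box, and $0$ otherwise.
\end{proof}

\begin{lem}\label{lem:Test}
For small $\delta$ there are currents $\sigma_+,\sigma_-$ of length at most $\delta^{-3}$ at $X_0$, so that
\[
 0\le i(\sigma_+,\rho)-i(\sigma_-,\rho)\le C\ell_\rho(X_0)
\]
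for all currents $\rho$, and $|\nabla\ell_{\sigma_+}(X_0)-\nabla\ell_{\sigma_-}(X_0)|\ge c\sqrt T$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the set of $\delta$-boxes $B\subset B_0$ with $L_0'(B)>0$, and put $H(t)=\sum_{B\in\mathcal B}L_t(B)$. The sum of $L_0'(B)$ over all $\delta$-boxes in $B_0$ is the constant $L_0'(B_0)$. So Lemma \ref{lem:Variation} gives $H'(0)\ge c\sqrt T$.

Let $\eta=\delta^{36}$. Given $B\in\mathcal B$, move each of its four endpoints inward by $\eta/2$ to obtain a box $[p,q]\times[r,s]$. By the specification property of the geodesic flow \cite{Bow72}, a geodesic segment of length $R$ is shadowed by a closed geodesic of length $R+O(1)$. Apply this to segments of length $O(\log(1/\eta))$, centered near $0$, on the geodesics from $p$ to $r$ and from $q$ to $s$. We obtain $a,b\in\pi_1(S)$, of translation length $O(T)$, so that $a^-,b^-,a^+,b^+$ are within $\eta/8$ of $p,q,r,s$ respectively.

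After passing to powers, still of length $O(T)$, each of $a$ and $b$ maps $J_0$ into the $\eta/8$-neighborhood of its own attracting point. Then $(ab)^+$ and $(ba)^+$ are within $\eta/4$ of $r$ and $s$. So the box
\[
 B^*=[a^-,b^-]\times[(ab)^+,(ba)^+]
\]
lies in the interior of $B$, and $L_t(B\setminus B^*)\le C\eta^{1/3}=C\delta^{12}$ by \eqref{eq:Holder} and \eqref{eq:Liouville}. The axes of $a$ and $b$ pass within a bounded distance of $0$, so $ab$ also has length $O(T)$.

Write $a_B,b_B$ for these elements, and define
\[
 \sigma_+=\frac12\sum_{B\in\mathcal B}(a_B+b_B),\qquad\sigma_-=\frac12\sum_{B\in\mathcal B}a_Bb_B .
\]
Their lengths are $O(T\delta^{-2})$, which is at most $\delta^{-3}$ for small $\delta$. By Lemma \ref{lem:Otal},
\begin{equation}\label{eq:Sigma}
 i(\sigma_+,\rho)-i(\sigma_-,\rho)=\sum_{B\in\mathcal B}\rho(B^*)
\end{equation}
for a dense set of currents $\rho$. The right side lies between $0$ and $\rho(B_0)\le C\ell_\rho(X_0)$. The first assertion follows by continuity.

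Liouville currents give no mass to boundaries of boxes, so \eqref{eq:Sigma} also holds for $\rho=L_t$. Hence $\Delta(t)=\ell_{\sigma_+}(X_t)-\ell_{\sigma_-}(X_t)$ satisfies $|\Delta-H|\le C\delta^{10}$. By Lemmas \ref{lem:Smooth} and \ref{lem:Boxes}, we have $|\Delta''|\le C\delta^{-3}$ and $|H''|\le CT^2$. So \eqref{eq:Interpolate}, with $h=\delta^6$, gives $|\Delta'(0)-H'(0)|\le C\delta^3$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Modulus}(2)]
Choose $[\mu_0]\in U$ and take $X_0=\pi(\mu_0)$. For small $t$, choose $\delta$ within a factor of two of $t^{1/10}$, and put
\[
 \mu=\mu_0+t\sigma_+,\qquad\nu=\mu_0+t\sigma_- .
\]
The added currents have length $O(\delta^7)$, so $[\mu],[\nu]\in U$ for small $t$. Since $\mu_0$ is filling, Lemma \ref{lem:Test} gives $i(\nu,\rho)\le i(\mu,\rho)\le(1+Ct)\,i(\nu,\rho)$ for all $\rho$. Thus $d_{Th}(\mu,\nu)\le Ct$.

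By Lemma \ref{lem:Critical}, the point $X=\pi(\mu)$ is within $O(\delta^7)$ of $X_0$. The Hessians of $\ell_{\sigma_\pm}$ are $O(\delta^{-3})$ near $X_0$. Therefore
\[
 |\nabla\ell_\nu(X)|=t\,|\nabla\ell_{\sigma_+}(X)-\nabla\ell_{\sigma_-}(X)|\ge t\,(c\sqrt T-C\delta^4)\ge c\,\omega(t).
\]
This gradient is also $O(\delta^7)$. So Lemma \ref{lem:Critical}(2) applies, and $d_{Th}(\pi(\mu),\pi(\nu))\ge c\,\omega(t)$. Replacing $t$ by $t/C$ finishes the proof.
\end{proof}

Finally we turn to the thin part. The point is that pinching a curve to length $l$ has an effect of order only $l^2$ on the rest of the surface. So a small weight on that curve changes the order of magnitude of its optimal length.

\begin{proof}[Proof of Theorem \ref{thm:Modulus}(3)]
Let $\alpha$ and $\gamma$ be simple closed curves that intersect once. Let $\beta$ be a sum of non-peripheral simple closed curves that fill $S\setminus\alpha$. For small $\epsilon>0$ consider the filling currents
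\[
 \mu=\beta+\epsilon\gamma,\qquad\nu=\beta+\epsilon\gamma+t\alpha .
\]
The component of $S\setminus\beta$ containing $\alpha$ is an annulus, and a geodesic must leave it between consecutive crossings of $\alpha$. So $i(\alpha,\cdot)\le i(\beta,\cdot)$, and $d_{Th}(\mu,\nu)\le t$.

Let $m=\inf_{\T(S)}\ell_\beta$. Take Fenchel--Nielsen coordinates for a pants decomposition containing $\alpha$. Along a minimizing sequence for $\ell_\beta$, each simple closed curve disjoint from $\alpha$ has bounded length, because $\beta$ fills $S\setminus\alpha$. So, on a subsequence, all coordinates other than the twist about $\alpha$ converge. By the collar lemma, only the length of $\alpha$ can tend to zero. It must do so, since $\ell_\beta$ has no minimum.

Let $Y_l$ have these limiting coordinates, except that $\alpha$ has length $l$ and twist zero. A pair of pants group, normalized at a cuff of positive length, has matrix entries that are real-analytic in its three boundary traces, including when the other traces have absolute value $2$. So $\ell_\beta(Y_l)$ is an analytic function of $\cosh(l/2)$ near $l=0$. The collar of $\alpha$ has total width $2\log(1/l)+O(1)$, and its complement has bounded geometry. Hence, for small $l$,
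\[
 \ell_\beta(Y_l)\le m+Cl^2,\qquad\ell_\gamma(Y_l)\le2\log(1/l)+C .
\]

Comparing $\pi(\mu)$ with $Y_{\sqrt\epsilon}$ gives
\[
 m+\epsilon\,\ell_\gamma(\pi(\mu))\le\ell_\mu(Y_{\sqrt\epsilon})\le m+\epsilon\log(1/\epsilon)+C\epsilon .
\]
The collar lemma gives $\ell_\gamma\ge2\log(1/\ell_\alpha)$, so $\ell_\alpha(\pi(\mu))\ge c\sqrt\epsilon$. Comparing $\pi(\nu)$ with $Y_\epsilon$ gives
\[
 m+t\,\ell_\alpha(\pi(\nu))\le\ell_\nu(Y_\epsilon)\le m+t\epsilon+C\epsilon\log(1/\epsilon).
\]
For fixed $t$, the ratio $\ell_\alpha(\pi(\mu))/\ell_\alpha(\pi(\nu))$ therefore tends to infinity as $\epsilon\to0$. So does $d_{Th}(\pi(\mu),\pi(\nu))$.
\end{proof}

\section{Extension of the projection}
Let $Z$ be the closure of the graph of $\pi$ in the compact metrizable space $\PC(S)\times\overline{\T(S)}$. Theorem \ref{thm:Boundary} describes the points of $Z$ that are not on the graph. One inclusion is from \cite{HS}, and we recall the short argument.

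\begin{lem}\label{lem:Necessary}
If $([\mu],\xi)\in Z$ and $\mu$ is not filling, then $\xi=[\lambda]\in\PML(S)$ and $i(\mu,\lambda)=0$.
\end{lem}
\begin{proof}
Let $\mu_n\to\mu$ with $X_n=\pi(\mu_n)\to\xi$. Since $\pi$ is proper, $\xi=[\lambda]\in\PML(S)$. Choose $c_n>0$ with $c_nX_n\to\lambda$. Then $c_n\to0$, as $i(X_n,X_n)$ is a positive constant and $i(\lambda,\lambda)=0$. For any fixed $Y\in\T(S)$ we get $i(\mu_n,c_nX_n)\le c_n\,i(\mu_n,Y)\to0$.
\end{proof}

For the converse, we prescribe the lengths of some curves and let Lagrange multipliers produce the currents $\mu_n$.

\begin{lem}\label{lem:Multicurve}
Let $\lambda=\sum_{j=1}^kb_j\alpha_j$ be a simple multicurve with weights $b_j>0$, and let $\mu$ be a nonzero current with $i(\mu,\lambda)=0$. Then $([\mu],[\lambda])\in Z$.
\end{lem}
\begin{proof}
Since $Z$ is closed, we may add to $\mu$ small multiples of the $\alpha_j$ and of curves filling the components of their complement. So we may assume that every measured lamination having zero intersection with $\mu$ is supported on $\bigcup\alpha_j$. Choose closed curves $\gamma_j$ so that $\gamma_j$ crosses $\alpha_j$ and no other component of $\lambda$. Then $\mu+\sum\gamma_j$ is filling.

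Fix $Y\in\T(S)$. For large $n$, the closed set
\[
 \{X\in\T(S)\mid\ell_{\gamma_j}(X)\le n\,i(\gamma_j,\lambda)\text{ for all }j\}
\]
contains $Y$, with all inequalities strict. The length of $\mu+\sum\gamma_j$ is proper, so $\ell_\mu$ attains its minimum over this set at some point $X_n$. By the Fritz John form of the Lagrange multiplier rule, there are $t_0,\dots,t_k\ge0$, not all zero, so that the length of
\[
 \nu_n=t_0\mu+\sum_{j=1}^kt_j\gamma_j
\]
is critical at $X_n$. Moreover, for $j\ge1$ we have $t_j=0$ unless the $j$th constraint is an equality.

By Lemma \ref{lem:Critical}, $\nu_n$ is filling and $\pi(\nu_n)=X_n$. In particular $i(\nu_n,\alpha_j)>0$, which forces $t_j>0$ for all $j\ge1$. Thus
\begin{equation}\label{eq:Active}
 \ell_{\gamma_j}(X_n)=n\,i(\gamma_j,\lambda)\qquad\text{for all }j.
\end{equation}
The inequality $\ell_{\nu_n}(X_n)\le\ell_{\nu_n}(Y)$ now gives
\[
 \sum_{j=1}^kt_j\big(n\,i(\gamma_j,\lambda)-\ell_{\gamma_j}(Y)\big)\le t_0\,\ell_\mu(Y).
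\]
So $t_0>0$ and $t_j/t_0=O(1/n)$ for $j\geq 1$. Hence $\nu_n/t_0\to\mu$.

By Lemma \ref{lem:Necessary}, every accumulation point of $X_n$ has the form $[\sum b_j'\alpha_j]$. By \eqref{eq:Active}, its intersection numbers with the $\gamma_j$ are proportional to those of $\lambda$. So $(b_j')$ is proportional to $(b_j)$, and $X_n\to[\lambda]$.
\end{proof}

We pass to general laminations with Theorem \ref{thm:LM}. Duchin and Fisher use that theorem in a similar way in their study of stars in the Thurston boundary \cite{DF21}.

\begin{proof}[Proof of Theorem \ref{thm:Boundary}]
By Lemma \ref{lem:Necessary}, it remains to show that $i(\mu,\lambda)=0$ implies $([\mu],[\lambda])\in Z$.

Let $\Lambda$ be a minimal component of $\lambda$ that is not a closed curve, and let $W_\Lambda$ be the open subsurface with geodesic boundary that it fills. No geodesic in the support of $\mu$ crosses $\Lambda$. The components of $W_\Lambda\setminus\Lambda$ are ideal polygons and crowns. So a geodesic in the support of $\mu$ that meets $W_\Lambda$ is either a leaf of $\Lambda$, or runs into a spike of one of these components. In the second case it is asymptotic to $\Lambda$ without lying in $\Lambda$, and so is not recurrent. By Poincar\'e recurrence, such geodesics have $\mu$-measure zero. Therefore
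\[
 \mu=\mu'+\sum_\Lambda\mu_\Lambda,
\]
where $\mu_\Lambda$ is a possibly zero transverse measure on $\Lambda$, and $\mu'$ is a current that avoids every $W_\Lambda$.

For each $\Lambda$, write both $\mu_\Lambda$ and the restriction of $\lambda$ to $\Lambda$ as non-negative combinations of the ergodic measures $e_j$. In both, replace $e_j$ by the weighted curve $e_j^n$ of Theorem \ref{thm:LM}. The subsurfaces $W_\Lambda$ are disjoint from each other and from the closed leaves of $\lambda$. So we obtain currents $\mu^n\to\mu$ and weighted simple multicurves $\lambda^n\to\lambda$ with $i(\mu^n,\lambda^n)=0$. These pairs lie in $Z$ by Lemma \ref{lem:Multicurve}, and $Z$ is closed.
\end{proof}

In particular, $\pi$ has a limit in $\overline{\T(S)}$ at a non-filling current $\mu$ if and only if exactly one $[\lambda]\in\PML(S)$ satisfies $i(\mu,\lambda)=0$. Besides the laminations treated in \cite{HS}, this holds for every current that is disjoint from one simple closed curve and fills its complement.

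\begin{proof}[Proof of Corollary \ref{cor:OnePoint}]
Since $\pi$ is proper and $\PC_{fill}(S)$ is open in $\PC(S)$, the map $\pi$ extends continuously to the one-point compactification.

Conversely, let $\hat\pi:\PC(S)\to\widehat\T$ be a continuous extension. It is the identity on $\T(S)\subset\PC(S)$. Let $\alpha$ and $\beta$ be disjoint simple closed curves. By Theorem \ref{thm:Boundary}, there are $\mu_n\to\alpha$ with $\pi(\mu_n)\to[\beta]$ in $\PC(S)$. Since $\hat\pi(\mu_n)=\hat\pi(\pi(\mu_n))$, we get $\hat\pi(\alpha)=\hat\pi(\beta)$. The curve graph is connected and simple closed curves are dense in $\PML(S)$, so $\hat\pi$ is constant on $\PML(S)$. Finally, $\hat\pi(\overline{\T(S)})$ is compact and contains $\T(S)$, so it is all of $\widehat\T$. Thus $\widehat\T\setminus\T(S)$ is a single point.
\end{proof}

\end{document}
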